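# Sharp Recovery Guarantees for One-Bit Compressed Sensing on Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many Gaussian one-bit measurements are needed to recover every point of a compact manifold $\mathcal M\subset\mathbb S^{D-1}$ to a small accuracy $\varepsilon$. There is a sharp threshold at $\frac{\pi}{2\varepsilon}\log\mathcal N(\mathcal M,\varepsilon)$, where $\mathcal N$ is the covering number, uniformly in the intrinsic and ambient dimensions. Above the threshold an explicit decoder succeeds, and below it every decoder fails. We also give an algorithm that is polynomial in the size of a Geometric Multi-Resolution Analysis of $\mathcal M$, reaches the threshold up to an absolute factor, and tolerates adversarial bit flips. These results improve the guarantee of Iwen, Krahmer, Krause-Solberg and Maly, which needs about $\varepsilon^{-12}$ measurements.

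## 1 Introduction

Structured signals can be reconstructed from few random linear measurements, but a digital device stores only finitely many bits of each. One-bit compressed sensing [8] studies the extreme case in which only signs are kept. Jacques et al. [17] showed that the best uniform error for sparse vectors decays like $1/m$ in the number $m$ of measurements, up to logarithms. Plan and Vershynin [23] gave a recovery program for general signal sets, which is tractable when the set is convex.

Manifolds are not convex and are usually known only approximately. Building on [16], Iwen, Krahmer, Krause-Solberg and Maly [14] addressed both difficulties with the Geometric Multi-Resolution Analysis (GMRA) of [1]. Their main theorem gives a *squared* error of order $\varepsilon\log(1/\varepsilon)$ from
$$m\gtrsim \varepsilon^{-6}\max\{w(\mathcal M)^2,\ d\log(e/\varepsilon)\}\tag{1}$$
measurements and a GMRA of scale $\varepsilon$. Here $d$ is the dimension of $\mathcal M$ and $w$ is the Gaussian width. Later work on manifolds changed the measurement model, using dithering [12] or noise-shaping quantizers [15]. We keep the model of [14].

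For that model, the best upper bound we know follows from the local embedding theorem of Oymak and Recht [22, Theorem 2.5]; see also [5]. Combined with standard covering estimates, it shows that Hamming distance minimization over $\mathcal M$ reaches error $\varepsilon$ from $C\varepsilon^{-1}\log\mathcal N(\mathcal M,\varepsilon)$ measurements, with an unspecified constant $C$. Efficient methods with comparable rates exist for sparse vectors [19] and for star-shaped sets with a tractable projection [10]. Their guarantees lose logarithmic factors. For a fraction $\beta$ of flipped bits, the bounds in [20, 21] contain the error term $\beta\sqrt{\log(1/\beta)}$.

In the other direction, counting cells shows that order $d/\varepsilon$ measurements are necessary on a $d$-sphere [10, 17]. This is smaller than the upper bound by a factor $\log(1/\varepsilon)$, and for a single fixed signal it is the correct order [18]. Recent lower bounds for approximately sparse vectors [9] are also tight only up to logarithms. To our knowledge, the gap for uniform recovery was open even for spheres of general dimension.

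### 1.1 Contribution

We close this gap and identify the constant. The main new ingredient is a lower bound in terms of metric entropy, which holds for general sets. For a smooth compact manifold and target error $\varepsilon$, the results compare as follows. Logarithms are suppressed in entries marked $\approx$.

| Method | Measurements | GMRA scale |
|---|---|---|
| OMS [14] | $\approx\varepsilon^{-12}\max\{w(\mathcal M)^2,d\}$ | $\approx\varepsilon^2$ |
| OMS-local (Corollary 3.2) | $C\varepsilon^{-1}\log\mathcal N(\mathcal M,\varepsilon)$ | of order $\sqrt\varepsilon$ |
| OMS-center (Theorem 3.4a) | $(\frac\pi2+o(1))\,\varepsilon^{-1}\log\mathcal N(\mathcal M,\varepsilon)$ | $\approx\varepsilon$ |
| Every decoder needs (Theorem 3.4b) | $(\frac\pi2-o(1))\,\varepsilon^{-1}\log\mathcal N(\mathcal M,\varepsilon)$ | any |

Flipping a fraction $\beta$ of the bits adds only $O(\beta)$ to the error of OMS-local. We also prove that its guarantee survives the tree search proposed in [14], where error bounds for tree search were left open.

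### 1.2 Outline

Section 2 describes the model and the algorithms. The results are stated in Section 3, proved in Section 4 and discussed in Section 5. Two standard geometric estimates are proved in the Appendix.

## 2 Problem Formulation, Notation, and Setup

Let $\mathcal M\subset\mathbb S^{D-1}$, and let $A\in\mathbb R^{m\times D}$ have independent standard Gaussian rows $a_1,\dots,a_m$. We wish to recover $x\in\mathcal M$ from a vector $y\in\{\pm1\}^m$ with
$$d_H(y,\operatorname{sign}(Ax))\le\beta m,\tag{2}$$
where $d_H$ is the Hamming distance and $\operatorname{sign}(0)=1$. The flipped bits may depend on $A$ and $x$, and the decoder does not know $\beta$. The setting of [14] is $\beta=0$. All guarantees are uniform: one draw of $A$ must work for every $x$.

### 2.1 GMRA Approximations and Notions of Complexity

A set is *$r$-separated* if its distinct points are at distance greater than $r$. We list only those axioms of [14, Definition 2.1] that we use. The GMRA does not depend on $A$.

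**Definition 2.1 (GMRA).** For $0\le j\le J$, level $j$ consists of centers $\mathcal C_j=\{c_{j,k}\}_{k=1}^{K_j}$ and $d$-dimensional affine spaces $P_{j,k}\ni c_{j,k}$, where $d\ge1$, with the following properties.

1. $K_j\le C_{\mathcal C}2^{dj}$, and $\mathcal C_j$ is $C_12^{-j}$-separated.
2. Each center of level $j\ge1$ has a parent, which is a nearest center of level $j-1$.
3. There is $j_0$ such that all centers of a level $j>j_0$ lie within $C_12^{-j-2}$ of $\mathcal M$.
4. For $x\in\mathcal M$, let $k_j(x)$ index a nearest center of level $j$. There are constants $C_x,\tilde C_x$ with
$$\sigma_j(x):=\operatorname{dist}(x,P_{j,k_j(x)})\le\min\{C_x2^{-2j},\ \tilde C_x2^{-j}\}.$$

Let $\mathcal N(K,r)$ be the least number of closed balls $\mathcal B(z,r)$, $z\in K$, that cover $K$. Let $w(K)=\mathbb E\sup_{z\in K}\langle a_1,z\rangle$. We measure complexity by the *entropy* and the *local width*,
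$$H(r)=\log\mathcal N(\mathcal M,r),\qquad w_r=w(\Delta_r),\quad\text{where }\Delta_r=(\mathcal M-\mathcal M)\cap\mathcal B(0,r).$$
Following [22], we combine them into
$$\Gamma(\varepsilon)=H(\eta)+\frac{w_\eta^2}{\varepsilon^2},\qquad\eta=\frac{\varepsilon}{50\sqrt{\log(e/\varepsilon)}}.\tag{3}$$

A *closed manifold* means a compact $C^2$ submanifold of $\mathbb S^{D-1}$ without boundary, of dimension $d\ge1$. Its *reach* $\tau\in(0,1]$ is the supremum of all $r$ such that every point within distance $r$ of $\mathcal M$ has a unique nearest point in $\mathcal M$.

### 2.2 Additional Notation

Norms are Euclidean, $g$ is a standard normal variable, and $C,c>0$ are absolute constants that may change from line to line. We put
$$d_A(z,z')=\tfrac1m d_H(\operatorname{sign}Az,\operatorname{sign}Az'),\qquad L_y(z)=\tfrac1m d_H(y,\operatorname{sign}Az).$$
The orthogonal projection onto a subspace $V$ is $\mathbb P_V$. The radius of the smallest Euclidean ball containing $Z$ is $\operatorname{rad}(Z)$. A vector $a$ *splits* $Z$ if $\operatorname{sign}\langle a,\cdot\rangle$ is not constant on $Z$.

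### 2.3 The Proposed Computational Approach

The linear objective in [14] weights all measurements equally. Once the signal is known to accuracy $r$, however, most of the remaining information comes from hyperplanes passing close to the current estimate. Our first algorithm averages over these only. This localization idea comes from the learning of halfspaces [2, 11, 24]. Here it must work for all signals and all corruptions, with the same measurements reused in every step.

Fix a level $j$ and $0<\varepsilon\le1/5$. Let $V_k=\operatorname{span}(P_{j,k})$, which has dimension $n_k\le d+1$, and fix an orthonormal basis of it. For $v\in V_k\setminus\{0\}$, obtain $Q_k(v)$ by normalizing $v$, rounding its coordinates to the nearest multiples of $\varepsilon/\sqrt{n_k}$, and normalizing again. Let $U_k$ be the finite range of this map, and let $Q_k(0)$ be any fixed element of $U_k$. For $u\in V_k$, define
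$$G_k(u,b,y)=\sqrt{\frac\pi2}\,\frac1m\sum_{i:\,|\langle a_i,u\rangle|\le b}y_i\,\mathbb P_{V_k\cap u^\perp}a_i .$$
Set $T=\lceil\log_2(1/\varepsilon)\rceil$, $b_0=1$, and $b_t=2^{-t-1}$ for $t\ge1$.

> **Algorithm OMS-local.**
>
> **I.** Choose a list $\mathcal L\subset\{1,\dots,K_j\}$. By default it contains all indices.
>
> **II.** For each $k\in\mathcal L$, set $u_{k,0}=0$ and compute
> $$u_{k,t+1}=Q_k\big(u_{k,t}+G_k(u_{k,t},b_t,y)\big),\qquad 0\le t<T.$$
>
> **III.** Return a minimizer $x^*$ of $L_y$ among the $u_{k,t}$ with $k\in\mathcal L$ and $1\le t\le T$.

Once the restrictions of $A$ to the spaces $V_k$ are stored, this takes $O(|\mathcal L|\,md\log(1/\varepsilon)+dD)$ arithmetic operations.

The second algorithm is designed for $\beta=0$ and the best constant. It estimates the circumcenter of the cell containing $x$. For $\varepsilon\le1/64$ put
$$\Lambda=\log(1/\varepsilon),\qquad j=\lceil\log_2(\Lambda^2/\varepsilon)\rceil,\qquad\delta=\varepsilon/\sqrt{\log\Lambda}.\tag{4}$$
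The algorithm uses only the centers $\mathcal C_j$, which for this algorithm we take to be a maximal $2^{-j}$-separated subset of $\mathcal M$.

> **Algorithm OMS-center.**
>
> **I.** Collect $Z=\{z\in\mathcal C_j: L_y(z)\le2\delta\}$.
>
> **II.** Return the solution of the convex problem $x^*=\arg\min_{v\in\mathbb R^D}\max_{z\in Z}\|v-z\|$. If $Z$ is empty, return $0$.

## 3 Main Results

The first result replaces [14, Theorem 3.1] and, like that theorem, requires no smoothness.

**Theorem 3.1 (Uniform Recovery).** There are absolute constants $E,E',c>0$ with the following property. Let $\mathcal M\subset\mathbb S^{D-1}$ have a GMRA, let $j\le J$, and let $0<\varepsilon\le1/5$. Suppose that
$$m\ge E\varepsilon^{-1}\big(\Gamma(\varepsilon)+d\log(1/\varepsilon)+\log K_j\big).\tag{5}$$
Then, with probability at least $1-5e^{-c\varepsilon m}$, for all $x\in\mathcal M$ and all $y,\beta$ satisfying (2), OMS-local returns $x^*$ with
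$$\|x-x^*\|\le E'\big(\varepsilon+\beta+\sigma_j(x)\big).$$

**Corollary 3.2.** Let $\mathcal M$ be a closed manifold and $\varepsilon\le\tau^2/64$. Let $j_0<j\le J$ satisfy
$$\sup_{x\in\mathcal M}C_x\,2^{-2j}\le\varepsilon\le C_12^{-j-2}.$$
If $m\ge C\varepsilon^{-1}H(\varepsilon)$, then the conclusion of Theorem 3.1 holds with $\|x-x^*\|\le E'(2\varepsilon+\beta)$.

**Remark 3.3.** For an arbitrary set with a GMRA, take $j=\lceil\log_2(1/\varepsilon)\rceil$ and $\beta=0$ as in [14], and treat the GMRA constants as fixed. By Lemma 4.2, condition (5) holds when
$$m\gtrsim\big(\varepsilon^{-3}w(\mathcal M)^2+\varepsilon^{-1}d\big)\log(1/\varepsilon).$$
This is weaker than (1), while the error improves from $\sqrt{\varepsilon\log(1/\varepsilon)}$ to $\varepsilon$. For a finite union of closed $d$-manifolds $\mathcal M_i$, each of reach at least $8\sqrt\varepsilon$, the same lemma gives $\Gamma(\varepsilon)\le C\log\sum_i\mathcal N(\mathcal M_i,\varepsilon)$.

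Our central result shows that the order $\varepsilon^{-1}H(\varepsilon)$ cannot be improved, and gives the exact constant.

**Theorem 3.4 (Sharp Threshold).** For every $\kappa\in(0,1)$ there is $\varepsilon_0>0$, depending only on $\kappa$, with the following property. Let $\mathcal M$ be a closed manifold of reach $\tau$, let $\varepsilon\le\min\{\varepsilon_0,\tau^2/64\}$, and put
$$m_*=\frac{\pi}{2\varepsilon}\log\mathcal N(\mathcal M,\varepsilon).$$

(a) If $m\ge(1+\kappa)m_*$, then with probability at least $1-\kappa$, OMS-center applied to $y=\operatorname{sign}(Ax)$ satisfies $\|x-x^*\|\le\varepsilon$ for all $x\in\mathcal M$.

(b) If $m\le(1-\kappa)m_*$, then with probability at least $1-\kappa$, two points of $\mathcal M$ at distance greater than $2\varepsilon$ have identical measurements. On this event every decoder has uniform error greater than $\varepsilon$, even if it knows $\mathcal M$ exactly.

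**Remark 3.5.** For a fixed closed manifold, $H(\varepsilon)=d\log(1/\varepsilon)+O(1)$. The optimal uniform error is therefore
$$\Big(\frac\pi2+o(1)\Big)\frac{d\log m}{m}$$
in probability as $m\to\infty$. For $\mathcal M=\mathbb S^d$ it is $(\frac\pi2+o(1))\frac dm\log\frac md$ whenever $m/d\to\infty$, however $d$ varies.

Part (b) follows from a statement about general sets.

**Theorem 3.6 (Entropy Lower Bound).** For every $\kappa\in(0,1)$ there is $\ell_0>0$ with the following property. Let $0<\ell\le\ell_0$ and $\Lambda=\log(1/\ell)$. Suppose that every point of $\mathcal M\subset\mathbb S^{D-1}$ is at distance exactly $\ell$ from some point of $\mathcal M$, and that $h:=H(\ell\Lambda^6)\ge\sqrt\Lambda$. If
$$m\le(1-\kappa)\,\pi h/\ell,$$
then with probability at least $1-C/(\kappa\Lambda)$ there are $x,x'\in\mathcal M$ with $\|x-x'\|=\ell$ and $\operatorname{sign}(Ax)=\operatorname{sign}(Ax')$.

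**Remark 3.7.** The $k$-sparse unit vectors, $k\ge2$, satisfy the standard bound $H(r)\ge ck\log(eD/(kr))$ for small $r$. For small $\varepsilon$, their uniform recovery thus requires $c\varepsilon^{-1}k\log(eD/(k\varepsilon))$ Gaussian measurements. This matches the upper bound from [22], including the logarithm.

Finally, step I of OMS-local may use the *tree search of width $B$* from [14, Section 5.4]. At a starting level $j_1$, keep the $B$ centers with the smallest $L_y$. At each later level, keep the $B$ best children of the centers kept before, or all of them if there are fewer. The list $\mathcal L$ consists of the indices kept at level $j$.

**Theorem 3.8 (Tree Search).** In the setting of Corollary 3.2, let $j_0<j_1\le j$ and $\Theta\ge C_1$ satisfy $96\,\Theta2^{-j_1}\le\tau$. Suppose that every point of $\mathcal M$ is within $\Theta2^{-l}$ of $\mathcal C_l$ for $j_1\le l\le j$. Put $B=\lceil(240\,\Theta/C_1)^d\rceil$. Then the corollary remains true with tree search of width $B$, for all $\beta$ with $8\varepsilon+2\beta\le\Theta2^{-j}$. The search evaluates at most $K_{j_1}+B^2(j-j_1)$ Hamming distances.

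## 4 Proofs

### 4.1 Toolbox

The first two lemmas are proved in the Appendix.

**Lemma 4.1.** Let $\mathcal M$ be a closed manifold and $x\in\mathcal M$.

(a) For $0<r\le R\le\tau/4$, an $r$-separated subset of $\mathcal M\cap\mathcal B(x,R)$ has at most $(5R/r)^d$ points. Hence an $r$-separated subset of $\mathcal M$ has at most $e^{H(R)}(5R/r)^d$ points, and $H(r)\le H(R)+d\log(5R/r)$.

(b) If $\varepsilon\le\tau^2/64$, then $H(\varepsilon)\ge\frac d2\log(1/\varepsilon)$.

(c) For $0<\ell<\tau/8$, some point of $\mathcal M$ is at distance exactly $\ell$ from $x$.

**Lemma 4.2.** Let $0<\varepsilon\le1/5$. Every $\mathcal M\subset\mathbb S^{D-1}$ satisfies $\Gamma(\varepsilon)\le C\varepsilon^{-2}\log(1/\varepsilon)\,w(\mathcal M)^2$. Suppose in addition that
$$h\ge\tfrac d2\log(1/\varepsilon)\qquad\text{and}\qquad H(r)\le h+d\log(5\varepsilon/r)\quad(0<r\le\varepsilon).$$
Then $w_\eta\le C\eta\sqrt h$ for all $\eta\in[\varepsilon^5,\varepsilon]$, and $\Gamma(\varepsilon)\le Ch$.

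By Lemma 4.1, one may take $h=H(\varepsilon)$ for a closed manifold with $\varepsilon\le\tau^2/64$.

We will use two elementary facts. First, a binomial variable $X$ with parameters $m,p$ satisfies
$$\mathbb Ee^{\lambda X}\le e^{mp(e^\lambda-1)}\quad(\lambda\in\mathbb R),\qquad\Pr[X\ge\delta m]\le(ep/\delta)^{\delta m}.\tag{6}$$
Second,
$$a\text{ splits }\{z,z'\}\quad\Longrightarrow\quad|\langle a,z\rangle|\le|\langle a,z-z'\rangle|.\tag{7}$$

**Lemma 4.3.** Let $\mathcal F\subset\mathbb S^{D-1}$ be finite and $\delta>0$. With probability at least $1-2|\mathcal F|^2e^{-\delta m}$, all $z,z'\in\mathcal F$ satisfy
$$\tfrac1{2\pi}\|z-z'\|-\delta\le d_A(z,z')\le\|z-z'\|+\delta.$$

*Proof.* The variable $m\,d_A(z,z')$ is binomial with $p=\frac2\pi\arcsin(\|z-z'\|/2)$, so $\|z-z'\|/\pi\le p\le\|z-z'\|/2$. By (6) with $\lambda=\pm1$, each of the events $d_A>2p+\delta$ and $d_A<p/2-\delta$ has probability at most $e^{-\delta m}$. Take a union bound. ∎

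The next lemma follows the local deviation argument of [22]. We keep the margin $b$ as a free parameter, because the sharp constant requires $b\ll\delta$.

**Lemma 4.4.** Let $\mathcal M_0\subset\mathcal M$ be finite, $0<\delta<1$, $\eta>0$, and
$$b\ge w_\eta/\sqrt{\delta m}+3\eta\sqrt{\log(e/\delta)}.$$
With probability at least $1-|\mathcal M_0|(eb/\delta)^{\delta m}-e^{-\delta m}$, we have $d_A(x,x_0)\le2\delta$ for all $x\in\mathcal M$ and $x_0\in\mathcal M_0$ with $\|x-x_0\|\le\eta$.

*Proof.* Since $\Pr[|g|\le b]\le b$, (6) shows that, outside an event of probability at most $|\mathcal M_0|(eb/\delta)^{\delta m}$, each $x_0$ has fewer than $\delta m$ indices with $|\langle a_i,x_0\rangle|\le b$.

Let $n=\lceil\delta m\rceil$. For a set $I$ of $n$ rows, put $f_I=\sup_{v\in\Delta_\eta}\|A_Iv\|$. The Gaussian Chevet inequality [26, Section 8.7] gives $\mathbb Ef_I\le w_\eta+\eta\sqrt n$. The function $f_I$ is $\eta$-Lipschitz in $A_I$, and there are at most $(e/\delta)^n$ sets $I$. By Gaussian concentration, with probability at least $1-e^{-n}$,
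$$\max_If_I\le w_\eta+\eta\sqrt n+2\eta\sqrt{n\log(e/\delta)}\le b\sqrt n.$$
On this event each $v\in\Delta_\eta$ has fewer than $\delta m$ indices with $|\langle a_i,v\rangle|>b$. Taking $v=x-x_0$ and using (7) finishes the proof. ∎

The constant $\pi/2$ in the upper bound comes from the following inequality.

**Theorem 4.5 (Bezdek and Schneider [4, Theorem 2]).** Let $K$ be the intersection of $\mathbb S^{D-1}$ with a closed convex cone that has interior points and is not $\mathbb R^D$. If the largest spherical cap in $K$ has angular radius $r$, then the normalized surface measure of $K$ is at most $r/\pi$.

**Lemma 4.6.** Let $Z\subset\mathbb S^{D-1}$ be finite and nonempty.

(a) A standard Gaussian vector splits $Z$ with probability at least $\frac2\pi\operatorname{rad}(Z)$.

(b) For each $n\ge1$ there are $z_1,\dots,z_n\in Z$ with $\operatorname{rad}\{z_1,\dots,z_n\}\ge\sqrt{1-1/n}\,\operatorname{rad}(Z)$.

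*Proof.* (a) The probability of not splitting $Z$ is twice the normalized measure of
$$K=\{a\in\mathbb S^{D-1}:\langle a,z\rangle\ge0\text{ for all }z\in Z\}.$$
If $K$ has no interior, the claim follows from $\operatorname{rad}(Z)\le1$. Otherwise, let a largest cap in $K$ have center $v$ and radius $r$. Every $z\in Z$ makes an angle of at most $\pi/2-r$ with $v$, so $\operatorname{rad}(Z)\le\pi/2-r$. By Theorem 4.5 the splitting probability is at least $1-2r/\pi\ge\frac2\pi\operatorname{rad}(Z)$.

(b) This is a core-set bound of the kind in [3], and we prove it by Maurey's sampling argument. The center $v$ of the smallest enclosing ball is a convex combination of points of $Z$ at distance $R=\operatorname{rad}(Z)$ from $v$. Draw $z_1,\dots,z_n$ independently with these weights, and let $\bar z$ be their average. Then
$$\mathbb E\,\frac1n\sum_i\|z_i-\bar z\|^2=(1-1/n)R^2.$$
The quantity under the expectation is at most $\operatorname{rad}\{z_1,\dots,z_n\}^2$, because $\bar z$ minimizes the mean squared distance. ∎

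### 4.2 Proof of Theorem 3.1 and Corollary 3.2

We first record two properties of the rounding map. For $v\in V_k$ and $z\in\mathbb S^{D-1}$,
$$\|Q_k(v)-z\|\le2\|v-z\|+\varepsilon,\qquad|U_k|\le(5/\varepsilon)^{d+1}.\tag{8}$$
The first holds because normalization at most doubles the distance to a unit vector, and rounding moves a point by at most $\varepsilon/2$. For the second, the grid cubes around the rounded points lie in a ball of radius $1+\varepsilon$. The unit ball of $\mathbb R^n$ has volume at most $(2\pi e/n)^{n/2}$, so there are at most $(\sqrt{2\pi e}\,(1+\varepsilon)/\varepsilon)^{n_k}$ such cubes.

For a unit vector $z\in V_k$, write $\bar G_k(u,b,z)=\mathbb E\,G_k(u,b,\operatorname{sign}Az)$.

**Lemma 4.7.** We have $\bar G_k(0,1,z)=z$. If $u\in V_k$ is a unit vector with $\|u-z\|\le r\le1/8$, then
$$\|u+\bar G_k(u,2r,z)-z\|\le r/8.$$

*Proof.* The first claim follows from $\mathbb E|g|=\sqrt{2/\pi}$. If $u=z$, then $\bar G_k=0$ by independence. Otherwise write $z=u\cos\theta+v\sin\theta$ with a unit vector $v\perp u$ and $0<\sin\theta\le r$. By independence, $\bar G_k$ is a multiple of $v$.

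Let $\varphi$ be the standard normal density. Since $\mathbb E[g\operatorname{sign}(s\cos\theta+g\sin\theta)]=2\varphi(s\cot\theta)$, the coefficient of $v$ is
$$\sqrt{\frac\pi2}\int_{-2r}^{2r}2\varphi(s)\varphi(s\cot\theta)\,ds=\sin\theta\,\Pr\Big[|g|\le\frac{2r}{\sin\theta}\Big].$$
The error is therefore at most $(1-\cos\theta)+r\Pr[|g|>2]\le r^2/2+r/16\le r/8$. ∎

**Lemma 4.8.** Assume (5). With probability at least $1-e^{-c\varepsilon m}$,
$$\|G_k(u,b,y)-\bar G_k(u,b,z)\|\le b/32+16L_y(z)$$
for all $k$, all $z\in U_k$, all $y\in\{\pm1\}^m$, and all $(u,b)\in\{(0,1)\}\cup(U_k\times\{b_1,\dots,b_{T-1}\})$.

*Proof.* Fix $k,z,u,b$ and a unit vector $v\in V_k\cap u^\perp$. If this space is trivial, there is nothing to prove. Put
$$\xi_i=\mathbf 1\{|\langle a_i,u\rangle|\le b\},\qquad g_i=\langle a_i,v\rangle,\qquad s_i=\operatorname{sign}\langle a_i,z\rangle,$$
$$X_i=\xi_i\big(s_ig_i+2(|g_i|-3)_+\big).$$
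The variables $X_i$ do not involve $y$, yet every $y$ satisfies
$$\xi_iy_ig_i\le X_i+6\cdot\mathbf 1\{y_i\ne s_i\}.\tag{9}$$

The variables $\xi_i$ and $g_i$ are independent, $\mathbb E\xi_i\le b$, and $\mathbb E(|g|-3)_+\le10^{-3}$. Hence
$$\mathbb EX_i\le\mathbb E[\xi_is_ig_i]+0.002\,b,\qquad\mathbb E|X_i|^p\le b\,3^p\,p!/2\quad(p=2,3,\dots).$$
Bernstein's inequality [7, Section 2.8] gives $\frac1m\sum_iX_i\le\mathbb EX_1+0.01\,b$ outside an event of probability at most $e^{-cbm}$. Together with (9), this yields, for all $y$ at once,
$$\langle G_k(u,b,y)-\bar G_k(u,b,z),v\rangle\le\sqrt{\pi/2}\,\big(0.012\,b+6L_y(z)\big).$$

Now let $v$ range over a $1/2$-net of the unit sphere of $V_k\cap u^\perp$ with at most $5^{d+1}$ points. The norm is at most twice the maximum over this net, which gives the stated bound. There are at most $K_jT(5/\varepsilon)^{2d+2}5^{d+1}$ choices of $(k,z,u,b,v)$, and always $b\ge\varepsilon/2$. A union bound and (5) complete the proof. ∎

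**Lemma 4.9.** On the event of Lemma 4.8, for all $k$, all $z\in U_k$ and all $y$,
$$\min_{1\le t\le T}\|u_{k,t}-z\|\le32\lambda,\qquad\text{where }\lambda=32L_y(z)+\varepsilon.$$

*Proof.* We may assume $\lambda\le1/16$, as the claim is trivial otherwise. Put $r_t=2^{-t-2}$, so that $b_t=2r_t$ for $t\ge1$. By (8) and the two preceding lemmas, $\|u_{k,1}-z\|\le1/16+\lambda\le r_1$.

If $t<T$, $\|u_{k,t}-z\|\le r_t$ and $r_t\ge8\lambda$, the same estimates give
$$\|u_{k,t+1}-z\|\le2\Big(\frac{r_t}8+\frac{r_t}{16}+16L_y(z)\Big)+\varepsilon=\frac{3r_t}8+\lambda\le r_{t+1}.$$
Since $r_T\le\varepsilon/4<8\lambda$, there is a first $t\le T$ with $r_t<8\lambda$. For this $t$ we have $\|u_{k,t}-z\|\le r_t<8\lambda$. ∎

*Proof of Theorem 3.1.* We show in (I) that $L_y$ is comparable to the distance from $x$, find a good iterate in (II), and combine the two in (III).

**(I)** Take $\eta$ from (3) and an $\eta$-net $\mathcal M_0\subset\mathcal M$ of size $e^{H(\eta)}$. For large $E$, Lemma 4.4 applies with $\delta=\varepsilon$ and $b=\varepsilon/e^2$, because
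$$w_\eta/\sqrt{\varepsilon m}+3\eta\sqrt{\log(e/\varepsilon)}\le(E^{-1/2}+0.06)\,\varepsilon.$$
Apply Lemma 4.3 with $\delta=\varepsilon$ to $\mathcal F=\mathcal M_0\cup\bigcup_kU_k$. By (5) and (8), these two events and that of Lemma 4.8 hold together with probability at least $1-5e^{-c\varepsilon m}$.

Let $x,y,\beta$ satisfy (2), and choose $x_0\in\mathcal M_0$ within $\eta$ of $x$. For $z\in\mathcal F$ we have $|L_y(z)-d_A(x_0,z)|\le\beta+2\varepsilon$, so
$$\tfrac1{2\pi}\|x-z\|-4\varepsilon-\beta\le L_y(z)\le\|x-z\|+4\varepsilon+\beta.\tag{10}$$
In particular, for $z,z'\in\mathcal F$,
$$L_y(z')\le L_y(z)\quad\Longrightarrow\quad\|x-z'\|\le2\pi\big(\|x-z\|+8\varepsilon+2\beta\big).\tag{11}$$

**(II)** Let $k=k_j(x)$, and obtain $z\in U_k$ by applying $Q_k$ to the point of $P_{j,k}$ nearest to $x$. Then $\|x-z\|\le2\sigma_j(x)+\varepsilon$ by (8), and $L_y(z)\le2\sigma_j(x)+5\varepsilon+\beta$ by (10). Lemma 4.9 gives an iterate with
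$$\|x-u_{k,t}\|\le C\big(\varepsilon+\beta+\sigma_j(x)\big).$$

**(III)** Both $x^*$ and $u_{k,t}$ belong to $\mathcal F$, and $L_y(x^*)\le L_y(u_{k,t})$. Now (11) proves the theorem. The only property of the list that we used is $k_j(x)\in\mathcal L$. ∎

*Proof of Corollary 3.2.* Lemmas 4.1 and 4.2 give $\Gamma(\varepsilon)+d\log(1/\varepsilon)\le CH(\varepsilon)$. Move each center of level $j$ to a nearest point of $\mathcal M$. By GMRA properties 1 and 3, the resulting $K_j$ points are $C_12^{-j-1}$-separated, hence $2\varepsilon$-separated. Thus $\log K_j\le H(\varepsilon)$, and (5) holds. Finally, $\sigma_j(x)\le\varepsilon$. ∎

### 4.3 Proof of Theorem 3.6

We place many short pairs in $\mathcal M$ and show that one of them is split by no row. The survival events are correlated, so we reveal the rows one at a time and follow the logarithm of the number of surviving pairs. This strategy is in the spirit of Talagrand's work on the perceptron [25]. The key estimate is that a single row rarely removes a substantial fraction of any large family.

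Throughout this subsection, $\Lambda=\log(1/\ell)$ is sufficiently large in terms of $\kappa$. Put $s=\ell\Lambda^6$, and let $x_1,\dots,x_N$ be a maximal $s$-separated subset of $\mathcal M$. Then $\log N\ge h$. Both inequalities assumed in the theorem remain true when $h$ increases, so from now on we set $h=\log N$. Choose $x_p'\in\mathcal M$ with $\|x_p-x_p'\|=\ell$, and put
$$q=\tfrac2\pi\arcsin(\ell/2)\le(1+\ell^2)\,\ell/\pi,\qquad n=\lceil\sqrt h\rceil\ge2.$$

**Lemma 4.10.** Let $S\subset\{1,\dots,N\}$ satisfy $|S|\ge e^{\kappa h/4}$. Let $F$ be the fraction of the pairs $\{x_p,x_p'\}$, $p\in S$, that are split by a standard Gaussian vector $a$. Then $\mathbb EF=q$ and
$$\mathbb EF^k\le\frac{C\ell}{\Lambda k^2}\qquad(2\le k\le n).$$

*Proof.* Each pair is split with probability $q$, which gives the mean. Draw $p_1,\dots,p_k$ independently and uniformly from $S$. Then $\mathbb EF^k$ is the probability that $a$ splits all $k$ sampled pairs.

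Call the sample *generic* if each $x_{p_i}$ is at distance at least $s/4$ from the span of its predecessors. Fix a generic sample. Conditionally on the preceding inner products, $\langle a,x_{p_i}\rangle$ is Gaussian with variance at least $s^2/16$. Its probability of lying in $[-\ell\theta,\ell\theta]$ is largest when its mean is zero. Also, $|\langle a,x_p-x_p'\rangle|>\ell\theta$ has probability at most $2e^{-\theta^2/2}$. By (7), for every $\theta>0$,
$$\Pr[a\text{ splits all }k\text{ pairs}]\le2ke^{-\theta^2/2}+\Pr[|g|\le\ell\theta]\,\Pr[|g|\le4\theta\Lambda^{-6}]^{k-1}.\tag{12}$$

*Case $k\le\Lambda^2$.* For $k=2$ and $\theta=2\sqrt\Lambda$, the right side of (12) is at most $4\ell^2+16\ell\Lambda^{-5}$. A unit vector within $s/4$ of the line $\mathbb Rx_{p_1}$ is within $s/2$ of $x_{p_1}$ or $-x_{p_1}$. By separation, at most two values of $p_2$ are therefore nongeneric. They contribute at most $2q/|S|$, and $|S|\ge e^{\kappa\sqrt\Lambda/4}\ge\Lambda^5$. Hence, for $2\le k\le\Lambda^2$,
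$$\mathbb EF^k\le\mathbb EF^2\le C\ell\Lambda^{-5}\le\frac{C\ell}{\Lambda k^2}.$$

*Case $\Lambda^2<k\le n$.* Here $h\ge k^2/4$ and $\Lambda<\sqrt k$. Consider the points $x_p$ within $s/4$ of a given subspace of dimension less than $k$. Their projections form an $s/2$-separated subset of its unit ball, so there are at most $(1+4/s)^k\le\ell^{-k}$ of them. The sample is thus nongeneric with probability at most
$$k\,e^{k\Lambda-\kappa h/4}\le k\,e^{k^{3/2}-\kappa k^2/16}.$$

In (12) take $\theta=\Lambda\sqrt{\log k}$, so that $4\theta\Lambda^{-6}\le\frac12\sqrt{\log k}$. Using $\Pr[|g|>t]\ge ce^{-t^2}$, we obtain
$$\mathbb EF^k\le k\,e^{k^{3/2}-\kappa k^2/16}+2k^{1-\Lambda^2/2}+e^{-ck^{3/4}}.$$
For large $\Lambda$ and all $k>\Lambda^2$, each of the three terms is at most $e^{-2\Lambda}/k^2=\ell^2/k^2$. Since $\ell\le1/\Lambda$, the claim follows. ∎

*Proof of Theorem 3.6.* Let $S_t$ index the pairs split by none of $a_1,\dots,a_t$. If $|S_{t-1}|\ge e^{\kappa h/4}$, let $F_t$ be the fraction of $S_{t-1}$ split by $a_t$. Otherwise let $F_t=0$. Since $a_t$ is independent of the earlier rows, $F_t$ has conditional mean at most $q$ and satisfies the moment bounds of Lemma 4.10.

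Define $\psi(f)=f^n+\sum_{k=2}^nf^k/k$. For $0\le f\le1-1/n$ we have $\sum_{k>n}f^k/k\le f^n/(n(1-f))\le f^n$, and so
$$-\log(1-f)\le f+\psi(f).\tag{13}$$
We bound three events, using $m\ell\le\pi h\le\pi n^2$.

1. Since $(1-1/n)^n\ge1/4$, the probability that some $F_t$ exceeds $1-1/n$ is at most $4\sum_t\mathbb EF_t^n\le C/\Lambda$.
2. We have $\sum_t\mathbb E\psi(F_t)\le Ch/\Lambda$. By Markov's inequality, $\sum_t\psi(F_t)>\kappa h/4$ has probability at most $C/(\kappa\Lambda)$.
3. The martingale $\sum_t\big(F_t-\mathbb E[F_t\mid a_1,\dots,a_{t-1}]\big)$ has variance at most $\sum_t\mathbb EF_t^2\le Ch/\Lambda$. By Chebyshev's inequality, $\sum_tF_t>mq+\kappa h/8$ has probability at most $C/(\kappa^2h\Lambda)\le C/(\kappa\Lambda)$.

Suppose that none of these events occurs. Since $mq\le(1-\kappa)(1+\ell^2)h\le(1-7\kappa/8)h$, inequality (13) gives
$$\sum_{t=1}^m-\log(1-F_t)\le(1-\kappa/2)h.$$
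By induction on $t$, the size never falls below the cutoff $e^{\kappa h/4}$, and
$$|S_t|=e^h\prod_{i\le t}(1-F_i)\ge e^{\kappa h/2}.$$
In particular, $S_m$ is nonempty. ∎

### 4.4 Proof of Theorem 3.4

Write $H=H(\varepsilon)$ and $\Lambda=\log(1/\varepsilon)$. Here $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, at a rate depending only on $\kappa$. The hypothesis and Lemma 4.1(b) give
$$\tau\ge8\sqrt\varepsilon,\qquad H\ge d\Lambda/2,\qquad d\log\Lambda=o(1)\,H.\tag{14}$$

*Proof of (a).* Take $j,\delta$ from (4). Put $\eta=2^{-j}$, so that $\Lambda^2\le\varepsilon/\eta\le2\Lambda^2$. Put $\alpha=\delta/\varepsilon=(\log\Lambda)^{-1/2}$ and $n=\lceil12/\kappa\rceil$. By Lemma 4.1(a) and (14),
$$\log|\mathcal C_j|\le H+d\log(10\Lambda^2)=(1+o(1))H\le\varepsilon m.$$

**(I) The set $Z$ contains a point near $x$.** Apply Lemma 4.4 with $\mathcal M_0=\mathcal C_j$ and $b=\varepsilon/\Lambda$. Its hypothesis holds because, by Lemma 4.2 and $\delta m\ge\alpha H$,
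$$w_\eta/\sqrt{\delta m}+3\eta\sqrt{\log(e/\delta)}\le C\eta\big(\alpha^{-1/2}+\sqrt\Lambda\big)=o(1)\,b.$$
The failure probability is at most
$$\exp\Big(\varepsilon m\big(1-\alpha\log(\alpha\Lambda/e)\big)\Big)+e^{-\alpha\Lambda/2}=o(1),$$
since $\alpha\log(\alpha\Lambda/e)\to\infty$. On the good event, for every $x\in\mathcal M$ the set $Z$ contains a center within $\eta$ of $x$. Consequently
$$\|x-x^*\|\le\operatorname{rad}(Z)+\eta.\tag{15}$$

**(II) The set $Z$ has diameter at most $20\varepsilon$.** Any two points of $Z$ satisfy $d_A\le4\delta$. Apply Lemma 4.3 to $\mathcal C_j$ with parameter $3\varepsilon$. Outside an event of probability at most $2e^{-\varepsilon m}=o(1)$, the diameter of $Z$ is at most $2\pi(4\delta+3\varepsilon)\le20\varepsilon$ for every $y$.

**(III) The radius of $Z$.** Call an $n$-tuple of centers *wide* if its diameter is at most $20\varepsilon$ and its radius is at least $(1-2/n)\varepsilon$. By Lemma 4.1(a) and (14), the number of wide tuples is at most
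$$|\mathcal C_j|\,(200\Lambda^2)^{dn}\le e^{(1+o(1))H}.$$

By Lemma 4.6(a), the number $X$ of rows that split a fixed wide tuple is binomial with $p\ge\frac2\pi(1-2/n)\varepsilon$. Using (6) with $\lambda=-\log n$,
$$\Pr[X\le2n\delta m]\le n^{2n\delta m}e^{-mp(1-1/n)}\le\exp\Big(-\frac2\pi\varepsilon m\Big(1-\frac3n-o(1)\Big)\Big).$$
We have $\frac2\pi\varepsilon m\ge(1+\kappa)H$ and $(1+\kappa)(1-3/n)\ge1+\kappa/2$. Thus, outside an event of probability at most $e^{-(\kappa/2-o(1))H}=o(1)$, every wide tuple is split by more than $2n\delta m$ rows.

A row that splits an $n$-tuple from $Z$ disagrees with $y$ on at least one of its points. There are at most $2n\delta m$ such rows, so no tuple from $Z$ is wide. By (II) and Lemma 4.6(b),
$$\operatorname{rad}(Z)\le\frac{1-2/n}{\sqrt{1-1/n}}\,\varepsilon\le(1-1/n)\,\varepsilon.$$
For small $\varepsilon$ we have $\eta\le\varepsilon/n$, and the total failure probability is at most $\kappa$. Now (15) proves (a). ∎

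*Proof of (b).* Put $\ell=2(1+\kappa/4)\varepsilon$ and $s=\ell\log^6(1/\ell)\le3\varepsilon\Lambda^6$. For small $\varepsilon$, (14) gives $\ell<\tau/8$ and $\varepsilon\le s\le\tau/4$. By Lemma 4.1(c), every point of $\mathcal M$ has a partner at distance $\ell$. By Lemma 4.1(a),
$$h:=H(s)\ge H-d\log(15\Lambda^6)=(1-o(1))H\ge\sqrt{\log(1/\ell)}.$$
Moreover,
$$m\ell/\pi\le(1-\kappa)(1+\kappa/4)H\le(1-3\kappa/4)H\le(1-\kappa/2)h.$$
Theorem 3.6, with $\kappa/2$ in place of $\kappa$, gives with probability $1-o(1)$ two points at distance $\ell>2\varepsilon$ with equal measurements. No estimate is within $\varepsilon$ of both. ∎

### 4.5 Proof of Theorem 3.8

Add the normalized centers of levels $j_1,\dots,j$ to the set $\mathcal F$ in the proof of Theorem 3.1. As in the proof of Corollary 3.2, each of these levels has at most $e^{H(\varepsilon)}$ centers. Also $2^{j-j_1}\le1/\varepsilon$, since $\varepsilon\le C_12^{-j}$ and $C_12^{-j_1}\le1$. Hence $\log|\mathcal F|\le CH(\varepsilon)$ still holds, and (11) remains valid.

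Write $\rho_l=\Theta2^{-l}$. A center of level $l$ is within $\rho_l/4$ of $\mathcal M$, and therefore within $\rho_l/4$ of its normalization.

For any $z\in\mathcal M$, the ball $\mathcal B(z,23\rho_l)$ contains at most $B$ centers of level $l$. Indeed, their nearest points in $\mathcal M$ are $C_12^{-l-1}$-separated and lie in $\mathcal B(z,24\rho_l)$, so Lemma 4.1(a) applies.

A center of level $l>j_1$ is within $\rho_l/4+\rho_{l-1}=9\rho_l/4$ of its parent, and the parent is within $\rho_l/2$ of $\mathcal M$. Each parent thus has at most $B$ children, which gives the bound on the work.

Let $c_l$ be the ancestor of $c_{j,k_j(x)}$ at level $l$. Then
$$\|x-c_l\|\le\rho_j+\tfrac94(\rho_l-\rho_j)\le\tfrac94\rho_l.$$
Suppose that a center $c'$ of level $l$ has $L_y(c')\le L_y(c_l)$. Normalization does not change $L_y$, so (11) gives
$$\|x-c'\|\le\tfrac14\rho_l+2\pi\big(\tfrac52\rho_l+8\varepsilon+2\beta\big)\le23\rho_l.$$
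There are at most $B$ such centers, including $c_l$. By induction on $l$, the search keeps $c_l$ at every level. Hence $k_j(x)\in\mathcal L$, and the proof of Theorem 3.1 applies. ∎

## 5 Discussion

For small $\varepsilon$, the number of Gaussian one-bit measurements needed for uniform recovery on a closed manifold is determined to first order by its entropy. Comparison with the fixed-signal bound of [18] shows that, on the sphere, the factor $\log(1/\varepsilon)$ is the cost of uniformity. Several questions remain.

First, the constant $\pi/2$ is attained by OMS-center, which scans roughly $\varepsilon^{-d}$ centers. OMS-local is much cheaper, but we have shown it to be optimal only up to an absolute factor. We have not optimized that factor or $\varepsilon_0$, and we make no claim about numerical performance.

Second, Theorem 3.4 concerns uncorrupted bits. The exact threshold when $\beta$ is proportional to $\varepsilon$ is open.

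Finally, the lower bound uses the independence and Gaussian distribution of the rows. It does not exclude a better rate for matrices designed for a given manifold.

## Appendix A Proof of Lemma 4.1

Let $T_z$ be the tangent space of $\mathcal M$ at $z$. We use two facts, from [13, Theorem 4.18] and [6] respectively. For $z,z'\in\mathcal M$,
$$\operatorname{dist}(z'-z,T_z)\le\frac{\|z'-z\|^2}{2\tau},\qquad\sin\frac{\angle(T_z,T_{z'})}2\le\frac{\|z'-z\|}{2\tau},$$
where $\angle$ is the largest principal angle.

Let $W=\mathcal M\cap\mathcal B(x,\tau/4)$ and $\phi(z)=\mathbb P_{T_x}(z-x)$. For $z,z'\in W$, these facts give $\operatorname{dist}(z'-z,T_z)\le\|z'-z\|/4$ and $\sin\angle(T_z,T_x)\le1/4$. Therefore
$$\tfrac12\|z-z'\|\le\|\phi(z)-\phi(z')\|\le\|z-z'\|.\tag{16}$$

(a) The map $\phi$ sends an $r$-separated subset of $\mathcal M\cap\mathcal B(x,R)$ to an $r/2$-separated subset of a $d$-dimensional ball of radius $R$. By volume, such a set has at most $(1+4R/r)^d\le(5R/r)^d$ points. The other claims follow by summing over an $R$-net, and because a maximal $r$-separated set is an $r$-net.

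Now let $\Omega$ be the open ball of radius $\tau/8$ about $0$ in $T_x$. The set $\phi(W)\cap\Omega$ contains $0$ and is closed in $\Omega$ by compactness. By (16), its preimages in $W$ satisfy $\|z-x\|<\tau/4$, so it is also open by invariance of domain. Hence $\Omega\subset\phi(W)$.

(b) Projecting an $\varepsilon$-cover of $\mathcal M$ gives a cover of $\Omega$ by balls of radius $\varepsilon$. Thus $\mathcal N(\mathcal M,\varepsilon)\ge(\tau/(8\varepsilon))^d\ge\varepsilon^{-d/2}$.

(c) By (16), the set $W\cap\phi^{-1}(\Omega)$ is connected. It contains $x$ and points at distance greater than $\ell$ from $x$, so it contains a point at distance exactly $\ell$. ∎

## Appendix B Proof of Lemma 4.2

Sudakov's inequality [26, Section 7.4] gives $H(\eta)\le Cw(\mathcal M)^2/\eta^2$, and clearly $w_\eta\le2w(\mathcal M)$. This proves the first claim.

For the second, let $\eta\in[\varepsilon^5,\varepsilon]$. Then $d\log(5\varepsilon/\eta)\le5d\log(1/\varepsilon)\le10h$, so $H(r)\le11h+d\log(\eta/r)$ for $r\le\eta$. We also have $\mathcal N(\Delta_\eta,r)\le\mathcal N(\mathcal M,r/4)^2$ and $d\le2h$. Dudley's inequality [26, Section 8.1] now gives
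$$w_\eta\le C\int_0^\eta\sqrt{11h+d\log(4\eta/r)}\,dr\le C\eta\sqrt h.$$
The value of $\eta$ in (3) lies in $[\varepsilon^5,\varepsilon]$, so $\Gamma(\varepsilon)\le Ch$. ∎
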